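\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\I}{\mathbf I}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Integral Peter--Weyl filtrations for Iwahori algebras]{Peter--Weyl filtrations for Iwahori algebras\\ over $\Z[v,v^{-1}]$ and at every real level}
\author{Claude}
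\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Makedonskyi and Orr realized the nonsymmetric $q$-Cauchy identity by a filtration on functions on an Iwahori group, in type $A$ and characteristic zero. With Khoroshkin they extended this to all untwisted types. We prove a Peter--Weyl theorem for the Borel part of every quantum affine algebra over $\Z[v,v^{-1}]$, with the weights ordered by their distance from an arbitrary real centre of arbitrary real level. It follows that the earlier theorems hold over every commutative ring. It also follows that, in every affine type, the twist of a finite-dimensional Demazure module by a dominant character has a Demazure flag.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Known results}
At $t=0$ the Mimachi--Noumi identity \cite{MN} for nonsymmetric Macdonald polynomials reads
\begin{equation}\label{MN}
\prod_{1\le i\le j\le n}\frac1{1-x_iy_j}\prod_{1\le i,j\le n}\frac1{(qx_iy_j;q)_\infty}
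=\sum_{\la\in\Z_{\ge0}^n}\tilde a_\la(q)E_\la(x;q,0)E_\la(y;q^{-1},\infty).
\end{equation}
The factors $\tilde a_\la$ are recalled below. Feigin, Makedonskyi and Orr \cite[Theorems 1, 2]{FMO} realized \eqref{MN} by bimodule filtrations, both for the Iwahori matrix space and for the Iwahori group of $SL_n$. The subquotients are tensor products $\mathbb D_\la\otimes_{\mathcal A_\la}\mathbb U^o_\la$ of generalized global Weyl modules, or their duals. The strongest later results that we know are these.
\begin{itemize}
\item Feigin, Khoroshkin, Makedonskyi and Orr \cite{FKMO} proved the theorem for the Iwahori group of any simple group, settling the conjectures of \cite{FMO}. Parahoric algebras are treated in \cite{FKhM}.
\item Kato \cite{Kato} proved reciprocity theorems and $q$-Cauchy identities at every positive integer level, for simply laced types and for the twisted types other than $A_{2n}^{(2)}$. He notes that a key step of his proof fails for a general affine algebra.
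\end{itemize}
All of these are in characteristic zero and are not quantized. In finite type the prototype is van der Kallen's theorem \cite{vdK}, available over $\Z$ for the excellent and antipodal excellent orders \cite{SvdK}. Related results are the Peter--Weyl theorem for the full modified quantum affine algebra \cite{BN} and the study of local Weyl modules in characteristic $p$ in \cite{BMM}.

\subsection{The main theorem}
Let $\mathfrak g$ be any affine Kac--Moody algebra, twisted or not, with positive part $\n$, simple roots $\al_i$, root lattice $Q$, positive cone $Q_+$, height function $\hgt$ and null root $\delta$. Normalize the invariant form so that $(\al_i,\al_i)\in2\Z_{>0}$. On $Q_\R=Q\otimes\R$ it is positive semidefinite with radical $\R\delta$.

Let $\mathbf f$ be Lusztig's $\Z[v^{\pm1}]$-form of $U_v(\n)$, generated by the divided powers $e_i^{(m)}$. Let $\Bbbk$ be \emph{any nonzero commutative $\Z[v^{\pm1}]$-algebra}, and put
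\[U=\Bbbk\otimes\mathbf f=\bigoplus_{\be\in Q_+}U_\be .\]
When $\Bbbk$ is $\Z$, $\C$ or $\mathbb F_p$ we take $v=1$. Thus $U_\C=U(\n)$ \cite[33.1]{Lu}.

Let $X$ be either $Q$ or $Q/\Z\delta$, and write $\ga\mapsto\bar\ga$ for the map $Q\to X$. The modified Borel algebra is
\[
S=\bigoplus_{\mu\in X}U1_\mu,\qquad (x1_\nu)(y1_\mu)=\begin{cases}xy1_\mu&\text{if }\nu=\mu+\bar\be,\\0&\text{otherwise,}\end{cases}\qquad y\in U_\be .
\]
For a real linear function $\ell$ put
\[N_\ell(\ga)=(\ga,\ga)+\ell(\ga).\]
Call a total order $\preceq$ on $X$ \emph{radial} if, for every finite subset of $X$, there is a linear $\ell\colon X\to\R$ such that $\mu\prec\nu\iff N_\ell(\mu)<N_\ell(\nu)$ on that subset. For example, the lexicographic order by $(N_\ell,\phi_1,\dots,\phi_r)$ is radial whenever the $\phi_k$ are linear and $\phi_r$ is injective on $X$. The notion is invariant under translation, so it makes sense on a coset of $X$ in a weight lattice.

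For $X=Q/\Z\delta$, the case of level zero, we are ordering weights by their distance from an arbitrary point. For $X=Q$ the real number $\ell(\delta)$ plays the role of the level.

Let $J_{\succeq\la}$ and $J_{\succ\la}$ be the ideals of $S$ generated by the $1_\nu$ with $\nu\succeq\la$ and with $\nu\succ\la$, respectively. Put
\[
\gr_\la S=J_{\succeq\la}/J_{\succ\la},\quad
\Delta_\la=(S/J_{\succ\la})1_\la,\quad
\Delta^o_\la=1_\la(S/J_{\succ\la}),\quad
A_\la=1_\la(S/J_{\succ\la})1_\la .
\]

\begin{main}\label{A}
For every affine type, every $\Bbbk$, every radial order on $X$ and every $\la\in X$:
\begin{enumerate}
\item The ideals $J_{\succeq\la}$ and $J_{\succ\la}$ are spanned by subsets of a fixed basis of $S$, and these subsets do not depend on $\Bbbk$. Hence $\gr_\la S$, $\Delta_\la$, $\Delta_\la^o$ and $A_\la$ are $\Bbbk$-free and commute with base change.
\item $\Delta_\la$ and $\Delta^o_\la$ are free $A_\la$-modules with homogeneous bases.
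\item Multiplication is an isomorphism of bimodules
\[\Delta_\la\otimes_{A_\la}\Delta^o_\la\xrightarrow{\ \sim\ }\gr_\la S .\]
\end{enumerate}
\end{main}

Three things are new here. The ground ring is arbitrary, which covers all characteristics and all roots of unity. All affine types are covered at all levels. Finally, the centre and the level are arbitrary real parameters. The proof of Theorem \ref{A} does not use \cite{FMO}, \cite{FKMO} or \cite{Kato}.

\subsection{Two consequences}
Let $G$ be a split simply connected simple group over $\Z$, with weight lattice $P$, Weyl vector $\rho_G$ and Iwahori group scheme $\I\subset G[[z]]$. Let $\mathfrak g$ be the corresponding untwisted affine algebra, so that $P$ is a union of cosets of $Q/\Z\delta$. Order $P$ lexicographically by
\[\bigl((\la,\la),\,-(\la,\rho_G),\,\theta(\la)\bigr),\]
where $\theta\colon P\to\R$ is linear and injective. This order is radial and refines the Cherednik order $\trianglelefteq$ used in \cite{FMO,FKMO}.

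Write $\la=\sigma\la_-$ with $\la_-$ antidominant and $\sigma$ of minimal length. For each simple root $\al_j$ of $G$ let
\[
m_j=\begin{cases}-\langle\la_-,\al_j^\vee\rangle&\text{if }\sigma\al_j>0,\\-\langle\la_-,\al_j^\vee\rangle-1&\text{if }\sigma\al_j<0,\end{cases}
\qquad\text{and put}\qquad a_\la(q)=\prod_j(q;q)_{m_j}^{-1}.
\]
In \eqref{MN} one has $\tilde a_\la=a_\la/(q;q)_{\min_i\la_i}$ \cite[\S3]{FMO}.

\begin{main}\label{B}
Let $\Bbbk$ be any nonzero commutative ring, with $v=1$.
\begin{enumerate}
\item $\Bbbk[\I]$ has an exhaustive filtration by $\I\times\I$-submodules whose subquotients are the graded duals of $\Delta_\la\otimes_{A_\la}\Delta_\la^o$, $\la\in P$. The ring $A_\la$ is a polynomial ring over $\Bbbk$ with Hilbert series $a_\la(q)$. The modules $\Delta_\la$ and $\Delta^o_\la$ have $A_\la$-bases with characters $E_\la(x;q,0)$ and $E_\la(y;q^{-1},\infty)$.
\item Let $M$ be the ring of $n\times n$ matrices over $\Z[z]$ that are upper triangular modulo $z$, where $n\ge2$. Let $\Gamma=\Bbbk\otimes(M^{\otimes d})^{\mathfrak S_d}$, the graded dual of the polynomial functions of degree $d$ on $M$. Then $\Gamma$ has a filtration by ideals, indexed by the compositions $\la\in\Z_{\ge0}^n$ of $d$, with subquotients $\tilde\Delta_\la\otimes_{\tilde A_\la}\tilde\Delta^o_\la$. Here $\tilde A_\la$ is a polynomial ring with Hilbert series $\tilde a_\la(q)$, and the two modules have $\tilde A_\la$-bases with characters $E_\la(x;q,0)$ and $E_\la(y;q^{-1},\infty)$.
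\end{enumerate}
\end{main}

Over $\C$, part (2) is \cite[Theorem 1]{FMO}, and part (1) is \cite[Theorem 2]{FMO} together with its extension in \cite{FKMO}. See Remark \ref{partial} for the passage between the partial and the total order.

The second consequence comes from moving the centre continuously. For a linear $\ell\colon Q\to\R$ define the graded $U$-module
\[D[\ell]=U\Big/\sum_{N_\ell(\ga)>0}UU_\ga .\]
For a weight $\la$ put $\ell_\la=2(\la,\cdot)$. If $\la$ is integral of nonzero level and $\Bbbk=\C$, then $D[\ell_\la]$ is the Demazure module $D(\la)$ generated by an extremal vector of weight $\la$ (Proposition \ref{pres}).

\begin{main}\label{C}
Suppose that $\ell(\delta)>0$ and that $\ell'-\ell\ge0$ on $Q_+$. For every $\Bbbk$, the module $D[\ell]$ has a finite filtration in which each subquotient is a copy of some $D[\ell'+\ell_\ga]$, generated in degree $\ga\in Q_+$.

In particular, in every affine type, $D(\la)\otimes\C_\Lambda$ has a filtration by Demazure modules whenever $\la$ is integral of positive level and $\Lambda$ is dominant integral.
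\end{main}

The last assertion was known in finite type \cite{P,M} and for symmetric Cartan matrices \cite{J}; see \cite[Proposition 4.8]{GRV} for a recent summary. Kato \cite{Kato} obtained the filtrations from level $k$ to level $k+1$ in the types he treats.

\subsection{Method}
We use the basis of $U$ given by Khovanov--Lauda--Rouquier (KLR) algebras. It is compatible with every convex truncation (\S\ref{sKLR}). This reduces Theorem \ref{A} to a gluing property of polytopes that does not involve $\Bbbk$. We prove that property for integral centres over $\C$ (\S\ref{sDem}, \S\ref{sGlue}). We then work over $\mathbb F_p$, where Frobenius splitting lets us divide the centre by $p$, and we conclude by density.

\section{Convex truncations}\label{sKLR}

We recall the following facts from \cite{KL}. For $\be\in Q_+$ there is a graded $\C$-algebra $\mathsf R_\be$, the KLR algebra. It has finitely many graded simple modules up to shift, and they are finite-dimensional. We call them the \emph{simples of degree $\be$} and ignore shifts.

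A module is the direct sum of its word spaces, indexed by the words $i_1\dots i_m$ with $\sum\al_{i_k}=\be$. The exact functor $\Res_{\be-\ga,\ga}$ takes the sum of the word spaces whose word has a suffix of degree $\ga$. Its left adjoint is induction, $M'\boxtimes M''\mapsto M'\circ M''$. The words of $M'\circ M''$, with multiplicities, are the shuffles of the words of $M'$ with those of $M''$.

The algebra $\mathbf f$ is the Grothendieck ring of graded projective modules. So $\mathbf f_\be$ has a $\Z[v^{\pm1}]$-basis $b_L$, given by the projective covers of the simples $L$ of degree $\be$. By adjunction, the coefficient of $b_L$ in $b_{L'}b_{L''}$ lies in $\Z_{\ge0}[v^{\pm1}]$, and its value at $v=1$ is the multiplicity $[\Res L:L'\boxtimes L'']$.

For a module $L$ of degree $\be$ put
\[\Supp L=\{\ga\in Q_+:\Res_{\be-\ga,\ga}L\ne0\}.\]
Up to reversal of words, its convex hull is the character polytope of Tingley and Webster \cite{TW}. Call a linear $\theta\colon Q_\R\to\R$ \emph{generic} if it is injective on $Q$; such functions are dense. Let $\ga_\theta(L)$ be the point of $\Supp L$ where $\theta$ is largest. Call $L$ \emph{falling} if $\ga_\theta(L)=0$, and \emph{rising} if $\ga_\theta(L)=\be$.

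The next lemma is a two-step form of the well-known cuspidal decomposition (see \cite{TW}). We include the proof.

\begin{lem}\label{cut}
Fix a generic $\theta$. Let $L'$ be a falling simple and $L''$ a rising simple of degree $\ga$. Then $L'\circ L''$ has a unique simple quotient $L=L'\nabla L''$. It satisfies $\ga_\theta(L)=\ga$ and
\[\Supp L''\cup(\ga+\Supp L')\subset\Supp L.\]
The map $\nabla$ is a bijection from the set of such pairs to the set of all simples. Moreover, for some $a\in\Z$,
\begin{equation}\label{tri}
b_{L'}b_{L''}=v^ab_{L'\nabla L''}+\sum_{M:\ \theta(\ga_\theta(M))>\theta(\ga)}c_Mb_M .
\end{equation}
\end{lem}

\begin{proof}
Let $\be$ be the total degree. By the shuffle formula, $\Supp(L'\circ L'')=\Supp L'+\Supp L''$. The maximum of $\theta$ on this set is at $\ga$, and $\ga$ arises only as $0+\ga$. So $\Res_{\be-\ga,\ga}(L'\circ L'')=L'\boxtimes L''$. This restriction is simple and generates $L'\circ L''$, so $\Res_{\be-\ga,\ga}$ kills every proper submodule. Hence there is a unique simple quotient $L$, and $\Res_{\be-\ga,\ga}L=L'\boxtimes L''$. Thus $\ga_\theta(L)=\ga$, and $L$ determines the pair.

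Conversely, let $L$ be any simple, put $\ga=\ga_\theta(L)$, and take a simple submodule $L'\boxtimes L''$ of $\Res_{\be-\ga,\ga}L$. Concatenating words gives the stated inclusion of supports. Hence $L'$ is falling and $L''$ is rising. By adjunction $L=L'\nabla L''$.

If $b_M$ occurs in $b_{L'}b_{L''}$, then $\ga\in\Supp M$. If also $\ga_\theta(M)=\ga$, then $\Res_{\be-\ga,\ga}M$ is simple. In that case $M=L'\nabla L''$ and the multiplicity is one. This proves \eqref{tri}.
\end{proof}

For $C\subset Q_\R$ put
\[K_\be(C)=\sum_{\ga\notin C}U_{\be-\ga}U_\ga\subset U_\be .\]

\begin{lem}\label{convex}
If $C$ is convex, then $K_\be(C)$ has the $\Bbbk$-basis $\{b_L:\deg L=\be,\ \Supp L\not\subset C\}$.
\end{lem}

\begin{proof}
The multiplication rule shows that $K_\be(C)$ lies in the span of these elements. Conversely, suppose $\ga_0\in\Supp L\setminus C$. The point $\ga_0$ is outside the convex hull of the finite set $\Phi=\{\ga\in C\cap Q:0\le\ga\le\be\}$. Choose a generic $\theta$ with $\theta(\ga)<\theta(\ga_0)$ for all $\ga\in\Phi$.

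Let $M$ be any simple of degree $\be$ with $\theta(\ga_\theta(M))\ge\theta(\ga_0)$, and write $M=M'\nabla M''$. Then $\deg M''=\ga_\theta(M)\notin C$, so $b_{M'}b_{M''}\in K_\be(C)$. By \eqref{tri} and descending induction on $\theta(\ga_\theta(M))$, we get $b_M\in K_\be(C)$. This applies to $M=L$.
\end{proof}

\section{Demazure modules of nonzero level}\label{sDem}

In this section $\Bbbk=\C$. Weights are integral, of nonzero level, and lie in the real form of the dual Cartan subalgebra. Such a weight $\la$ is an extremal weight of a unique irreducible integrable highest or lowest weight module $V(\la)$. Let $u_\la$ span the line $V(\la)_\la$, and put $D(\la)=U(\n)u_\la$. This module is finite-dimensional (thin) at positive level and infinite-dimensional (thick) at negative level. Let $W$ be the Weyl group of $\mathfrak g$, and let $\mathfrak s_i\cong\mathfrak{sl}_2$ be the subalgebra attached to $\al_i$. We use three known facts.

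\begin{itemize}
\item[(D1)] Every weight $\nu$ of $V(\la)$ has $(\nu,\nu)\le(\la,\la)$, with equality only if $\nu\in W\la$ \cite[Proposition 11.4]{Kac}.
\item[(D2)] If $\langle\la,\al_i^\vee\rangle\ge0$, then $D(s_i\la)=U(\mathfrak s_i)D(\la)$. The character of $D(s_i\la)/D(\la)$ is a sum of characters of irreducible $\mathfrak s_i$-strings, each with its highest weight removed. This is Kashiwara's string property for the global basis, specialized at $v=1$. It holds for both thin and thick modules; see \cite[\S\S3--4]{K1} and \cite[\S2.8]{K2}.
\item[(D3)] If $\mu$ is antidominant, the weights of $H_j(\n,V(\mu))$ are the $w(\mu-\rho)+\rho$ with $w\in W$ of length $j$ \cite{GL}.
\end{itemize}

Put $B_\ell=\{\ga\in Q_\R:N_\ell(\ga)\le0\}$. This set is convex. Note that
\[N_{\ell_\la}(\ga)=(\la+\ga,\la+\ga)-(\la,\la).\]

\begin{prop}\label{pres}
The annihilator of $u_\la$ in $U_\be$ is $K_\be(B_{\ell_\la})$. That is, $D(\la)\cong D[\ell_\la]$.
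\end{prop}

For thin modules this follows from the presentation of Joseph, Polo and Mathieu. We need both signs of the level, so we give a uniform proof. Its first step is a form of the adjointness of Demazure functors used in \cite{M,FKaM,CK}.

\begin{proof}
For weight modules $M,M'$ over the Borel subalgebra let $T_j(M,M')$ be the weight zero part of $H_j(\n,M\otimes M')$. It is symmetric in $M$ and $M'$. Each module below has finite-dimensional weight spaces and weights in a translate of $Q_+$. So $T_*$ is computed by a finite-dimensional Chevalley--Eilenberg complex.

\smallskip
\emph{Step 1. If $\langle\nu,\al_i^\vee\rangle\le0$, then $T_*(D(\mu),D(\nu))\cong T_*(D(s_i\mu),D(\nu))$.}

We may assume $\langle\mu,\al_i^\vee\rangle>0$. Let $e,h,f$ be the standard basis of $\mathfrak s_i$. Put $E=D(s_i\mu)$ and $Z=E/D(\mu)$. We must show that $T_*(Z,D(\nu))=0$.

Over $\C h\oplus\C e$, the module $Z$ is a direct sum of finite-dimensional pieces indexed by cosets of $\Z\al_i$. Each piece is a sum of Jordan blocks $V\otimes\C_s$, where $V$ is an irreducible $\mathfrak s_i$-module and $h$ acts on $\C_s$ by $s\in\Z$. The surjection $E\to V\otimes\C_s$ shows that $s$ is a weight of the $e$-coinvariants of $E\otimes V^*$, so $s\le0$. If $s=0$, the surjection is $\mathfrak s_i$-linear. This is impossible, since it kills $D(\mu)$, which generates $E$ over $\mathfrak s_i$. So $s\le-1$ for every block. By (D2), the mean $h$-weight of each nonzero piece is $-1$. Hence $s=-1$ for every block.

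The module $D(\nu)$ is $\mathfrak s_i$-stable and integrable, because $fu_\nu=0$. So is the ideal $\n_i\subset\n$ spanned by the root spaces other than $\C e$. Filter the Chevalley--Eilenberg complex of $Z\otimes D(\nu)$ by the number $r$ of factors from $\n_i$. In weight zero, the graded pieces are the two-term complexes
\[e\colon Y_{-\al_i}\to Y_0,\qquad Y=\textstyle\bigwedge^r\n_i\otimes Z\otimes D(\nu).\]
Here $Y$ is an integrable $\mathfrak s_i$-module twisted by $\C_{-1}$. On an integrable module, $e$ is bijective from $h$-weight $-1$ to $h$-weight $1$. So these complexes are acyclic.

\smallskip
\emph{Step 2. $T_j(D(\mu),D(\nu))=0$ for all $\mu,\nu$ and all $j>0$.}

Put $\be=-\mu-\nu$. The complex is zero unless $\be\in Q_+$, and we use induction on $\hgt\be$.

Suppose that $\langle\be,\al_i^\vee\rangle>0$ for some $i$. By symmetry assume $\langle\mu,\al_i^\vee\rangle<0$. If $\langle\nu,\al_i^\vee\rangle\le0$, Step 1 lets us replace $(\mu,\nu)$ by $(s_i\mu,\nu)$. Otherwise it lets us replace $(\mu,\nu)$ by $(\mu,s_i\nu)$ and then by $(s_i\mu,s_i\nu)$. In both cases the final pair has smaller $\hgt\be$.

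If there is no such $i$, then $(\be,\be)\le0$, so $\be=m\delta$. Then $\langle\mu,\al_i^\vee\rangle=-\langle\nu,\al_i^\vee\rangle$ for every $i$, and Step 1 lets us apply any element of $W$ to $\mu$ and $\nu$ simultaneously. By symmetry we may therefore assume that $\nu$ is dominant and $\mu$ is antidominant. Then $D(\nu)=\C_\nu$ and $D(\mu)=V(\mu)$, so $T_j=H_j(\n,V(\mu))_{\mu+m\delta}$. If this is nonzero, (D3) gives $w(\mu-\rho)=\mu-\rho+m\delta$ with $w$ of length $j$. Since $(\mu-\rho,\delta)\ne0$, comparing norms gives $m=0$. Since $\mu-\rho$ is regular, $w=1$ and $j=0$.

\smallskip
\emph{Step 3.} Let $K$ be the kernel of the surjection $U(\n)\otimes\C_\la\to D(\la)$. Consider weights $\nu\in-\la+Q$ with $(\nu,\nu)\le(\la,\la)$. By Step 2, $T_j(K,D(\nu))=0$ for $j>0$, and there is an exact sequence
\[0\to T_0(K,D(\nu))\to D(\nu)_{-\la}\to T_0(D(\la),D(\nu))\to0 .\]
Suppose the middle term is nonzero. By (D1), $-\la\in W\nu$. So the middle term is a line and $V(\nu)$ is the restricted dual of $V(\la)$. The invariant pairing is then nonzero on $D(\la)\otimes D(\nu)$, so the last term is nonzero. In all cases we get $T_*(K,D(\nu))=0$.

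We deduce that $T_*(K,\C_\nu)=0$ for these $\nu$. This is clear if $-\la-\nu\notin Q_+$. Otherwise use induction on $\hgt(-\la-\nu)$. The weights $\nu'$ of the kernel of $D(\nu)\to\C_\nu$ satisfy $\nu'>\nu$ and $(\nu',\nu')\le(\la,\la)$. The weight spaces with $-\la-\nu'\notin Q_+$ form a submodule of finite codimension, on which $T_*(K,-)$ vanishes. The quotient has a finite filtration by modules $\C_{\nu'}$, to which the induction hypothesis applies.

In particular $(K/\n K)_{-\nu}=0$. So $K$ is generated by elements of degrees $\ga\notin B_{\ell_\la}$. The reverse inclusion is (D1).
\end{proof}

\section{The gluing theorem}\label{sGlue}

Put $B^\circ_\ell=\{0\}\cup\{\ga\in Q_\R:N_\ell(\ga)<0\}$. The function $\ell$ is negative on $B_\ell^\circ\setminus\{0\}$. If $\ell(\delta)\ne0$, it is also negative on $B_\ell\setminus\{0\}$.

\begin{thm}\label{glue}
Let $\ell\colon Q_\R\to\R$ be any linear function. Let $L',L''$ be simples of degrees $\be',\be''$ such that $\Supp L'$ and $\Supp L''-\be''$ lie in $B_\ell^\circ$. Then
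\[\Supp(L'\nabla L'')-\be''\subset B_\ell^\circ .\]
\end{thm}

Here $L'$ is falling and $L''$ is rising for every generic $\theta$ near $\ell$. So $L'\nabla L''$ is defined. It is the head of $L'\circ L''$, and so does not depend on $\theta$.

We need Lusztig's Frobenius maps. Their use for contracting weights goes back to Littelmann \cite{Li}.

\begin{lem}\label{frob}
Let $p$ be a sufficiently large prime. There are algebra endomorphisms $F,F'$ of $U_{\mathbb F_p}$ with $FF'=\mathrm{id}$, $F'(U_\ga)\subset U_{p\ga}$ and $F(U_\ga)\subset U_{\ga/p}$. The last space is zero if $\ga\notin pQ$.
\end{lem}

\begin{proof}
The graded dual of $U_{\mathbb F_p}$ is a commutative Hopf algebra. Let $F$ be the transpose of its $p$-th power map. Then $F(e_i^{(pm)})=e_i^{(m)}$.

Specialize $v$ to a primitive $p$-th root of unity $\zeta$. By \cite[Theorem 35.1.8]{Lu}, the elements $e_i^{(p)}$ satisfy the classical Serre relations, and $(e_i^{(p)})^m=m!\,e_i^{(pm)}$. We need this only for subdiagrams of rank two, so Lusztig's hypothesis on odd cycles is satisfied. We obtain a homomorphism $U(\n)\to\C\otimes_{v=\zeta}\mathbf f$ with $e_i^{(m)}\mapsto e_i^{(pm)}$. It maps $U_\Z$ into $\Z[\zeta]\otimes\mathbf f$. Reduction modulo $1-\zeta$ gives $F'$, and $FF'=\mathrm{id}$ holds on the generators.
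\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Call $\ell$ \emph{good} if $\ell(\delta)\neq0$ and the statement of the theorem holds with $B_\ell$ in place of $B_\ell^\circ$ throughout.

\smallskip
\emph{Step 1: a linear criterion.} Let $\ell(\delta)\neq0$ and $\be=\be'+\be''$. Multiplication induces a map
\[
m_\ell\colon\frac{U_{\be'}}{K_{\be'}(B_\ell)}\otimes\frac{U_{\be''}}{K_{\be''}(\be''+B_\ell)}\longrightarrow\frac{U_\be}{K_\be(\be''+B_\ell)} .
\]
By Lemma \ref{convex}, the source has a basis consisting of the $b_{L'}\otimes b_{L''}$ with $\Supp L'\subset B_\ell$ and $\Supp L''\subset\be''+B_\ell$.

Take a generic $\theta$ so close to $\ell$ that it is negative on the finitely many nonzero $\ga\in B_\ell\cap Q$ with $-\be\le\ga\le\be$. Then every term of \eqref{tri} but the first vanishes in the target. So $m_\ell(b_{L'}\otimes b_{L''})$ is a unit times the basis vector $b_{L'\nabla L''}$ if $\Supp(L'\nabla L'')\subset\be''+B_\ell$, and is zero otherwise. Since $\nabla$ is injective, we conclude, for any choice of $\Bbbk$:
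\begin{center}
$\ell$ is good if and only if $m_\ell$ is injective for all $\be',\be''$.
\end{center}

\emph{Step 2: $\ell=\ell_\la$ is good for integral $\la$ of nonzero level.} Take $\Bbbk=\C$ and $V=V(\la)$. By (D1), $K_\be(\be''+B_\ell)$ kills $V_{\la-\be''}$. So we may compose $m_\ell$ with the action map to
\[\operatorname{Hom}(V_{\la-\be''},V_{\la+\be'})=V_{\la+\be'}\otimes(V_{\la-\be''})^* .\]
Since $V_\la$ is a line, the composite is $x\otimes y\mapsto xu_\la\otimes(u^*\circ y)$, where $u^*$ is the functional dual to $u_\la$.

By Proposition \ref{pres}, the kernel of $x\mapsto xu_\la$ is $K_{\be'}(B_\ell)$. The vector $u^*$ is extremal of weight $-\la$ in the restricted dual of $V$, on which $U$ acts through the antipode. Moreover $B_{-\ell}=-B_\ell$. So by the same proposition the kernel of $y\mapsto u^*\circ y$ is
\[\sum_{-\ga\notin B_\ell}U_\ga U_{\be''-\ga}=K_{\be''}(\be''+B_\ell).\]
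Hence the composite is injective, and so is $m_\ell$.

\smallskip
\emph{Step 3: if $p\ell$ is good, then so is $\ell$.} Take $\Bbbk=\mathbb F_p$, with $p$ as in Lemma \ref{frob}. We have $B_{p\ell}=pB_\ell$. For any set $C$,
\[F'(K_\be(C))\subset K_{p\be}(pC),\qquad F(K_{p\be}(pC))\subset K_\be(C).\]
So $F$ and $F'$ descend to the quotients, and $F'\circ m_\ell=m_{p\ell}\circ(F'\otimes F')$. The map $F'\otimes F'$ has the left inverse $F\otimes F$. Thus $m_\ell$ is injective if $m_{p\ell}$ is.

\smallskip
\emph{Step 4: density.} By Steps 2 and 3, the functions $p^{-k}\ell_\la$, with $k\ge0$ and $\la$ integral of nonzero level, are good. They are dense in the space of all linear functions.

Now let $\ell,L',L''$ be as in the theorem. The supports are finite, so $\Supp L'$ and $\Supp L''-\be''$ lie in $B_{\ell'}$ for every $\ell'$ in an open neighbourhood of $\ell$. Let $0\ne\ga\in\Supp(L'\nabla L'')-\be''$. The function $\ell'\mapsto N_{\ell'}(\ga)$ is affine and nonconstant. It is $\le0$ at the good points of the neighbourhood, hence on all of it. So it is negative at $\ell$.
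\end{proof}

\section{Proof of Theorem \ref{A}}\label{sA}

The elements $b_L1_\mu$ form a basis of $S$. Define the \emph{top} of $b_L1_\mu$ to be the $\preceq$-largest element of $\{\mu+\bar\ga:\ga\in\Supp L\}$.

Fix $\be$, $\mu$ and $\la$. Choose $\ell$ representing the order on the finite set $\{\la\}\cup\{\mu+\bar\ga:0\le\ga\le\be\}$. Then
\[J_{\succ\la}\cap U_\be1_\mu=K_\be(C)1_\mu,\qquad C=\{\ga\in Q_\R:N_\ell(\mu+\bar\ga)\le N_\ell(\la)\}.\]
The set $C$ is convex. By Lemma \ref{convex}, $J_{\succ\la}$ is spanned by the basis elements with top $\succ\la$. Using a strict inequality in $C$, we see that $J_{\succeq\la}$ is spanned by those with top $\succeq\la$. This proves (1). It also shows that the filtration is finite on each $U_\be1_\mu$.

For (2) and (3), translate the order so that $\la=0$. By what we have just proved, $\Delta_0$ and $\Delta_0^o$ have bases indexed by
\begin{align*}
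\cL&=\{L:\bar\ga\preceq0\text{ for all }\ga\in\Supp L\},\\
\cR&=\{L:\bar\ga\preceq0\text{ for all }\ga\in\Supp L-\deg L\}.
\end{align*}
Define $\bar\cL\subset\cL$ and $\bar\cR\subset\cR$ by requiring $\bar\ga\prec0$ whenever $\ga\ne0$. We claim that
\begin{equation}\label{basis}
\{b_{L'}1_0b_{L''}:L'\in\bar\cL,\ L''\in\cR\}\quad\text{is a $\Bbbk$-basis of }\gr_0S .
\end{equation}

Fix a total degree $\be$ and let $\Phi=\{\ga\in Q:-\be\le\ga\le\be\}$. Let $\bar\ell$ represent the order on the image of $\Phi$ in $X$. Put $\ell(\ga)=\bar\ell(\bar\ga)+\varepsilon\hgt\ga$ with $\varepsilon>0$ small. Then, for $\ga\in\Phi$,
\[\ga\in B_\ell^\circ\iff\bar\ga\prec0,\ \text{ or }\ \bar\ga=0\text{ and }\hgt\ga\le0 .\]
So for simples of degree at most $\be$,
\[L'\in\bar\cL\iff\Supp L'\subset B_\ell^\circ,\qquad L''\in\cR\iff\Supp L''-\deg L''\subset B_\ell^\circ .\]
Choose a generic $\theta$ that is negative on $(B_\ell^\circ\cap\Phi)\setminus\{0\}$.

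An element $b_L1_\mu$ of degree $\be$ has top $0$ if and only if there is $\ga\in\Supp L$ with $\mu=-\bar\ga$ and $\Supp L-\ga\subset B_\ell^\circ$. Indeed, if the top is $0$, take $\ga\in\Supp L$ of greatest height subject to $\mu+\bar\ga=0$; the converse is clear. Any such $\ga$ equals $\ga_\theta(L)$.

By Theorem \ref{glue}, the rule
\[(L',L'')\longmapsto b_{L'\nabla L''}1_\mu,\qquad\mu=-\overline{\deg L''},\]
sends pairs in $\bar\cL\times\cR$ of total degree $\be$ to basis elements with top $0$. By Lemma \ref{cut} it is injective, and by the inclusion of supports there it is surjective. By \eqref{tri}, the matrix expressing the products in \eqref{basis} in this basis of $\gr_0S$ is triangular, with powers of $v$ on the diagonal. This proves \eqref{basis}.

We have $(\gr_0S)1_0=\Delta_0$, and the $L''\in\cR$ with $\overline{\deg L''}=0$ index a basis of $A_0$. So \eqref{basis} shows that $\Delta_0$ is a free right $A_0$-module with basis indexed by $\bar\cL$. Hence $\Delta_0\otimes_{A_0}\Delta_0^o$ has a $\Bbbk$-basis indexed by $\bar\cL\times\cR$, and multiplication maps it to the basis \eqref{basis}. This proves (3) and half of (2).

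The same argument with $\varepsilon<0$ proves \eqref{basis} with $\cL\times\bar\cR$ in place of $\bar\cL\times\cR$. Multiplying by $1_0$ on the left shows that $\Delta^o_0$ is a free left $A_0$-module with basis indexed by $\bar\cR$. \qed

\begin{rem}
Multiplying Theorem \ref{A}(3) by $1_\mu$ gives BGG reciprocity over any $\Bbbk$: the projective module $S1_\mu$ is filtered by the modules $\Delta_\la\otimes_{A_\la}\Delta^o_\la1_\mu$, and these are direct sums of shifted copies of $\Delta_\la$.

For example, take a coset of $Q$ consisting of integral weights of positive level. Order it lexicographically by $((\la,\la),-\hgt,\theta)$ with $\theta$ generic, and let $\Bbbk=\C$. By Proposition \ref{pres}, $\Delta_\la$ is the thin module $D(\la)$. Through the antipode, $\Delta_\la^o$ is the quotient of the thick module $D(-\la)$ by the submodule generated by its other extremal vectors. These are the two families paired in \cite{Kato}, now in every affine type.
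\end{rem}

\section{Proof of Theorem \ref{B}}

Here $v=1$ and $S=\bigoplus_{\mu\in P}U1_\mu$. Theorem \ref{A} applies to each coset of the root lattice in $P$. We write $\bar\cL_\la$ and $\bar\cR_\la$ for the sets indexing the $A_\la$-bases found in \S\ref{sA}.

\subsection{Functions on $\I$}
Write $\I=\I^+\rtimes\mathbf T$, where $\mathbf T$ is the maximal torus and $\I^+$ is pro-unipotent. Let $\mathbf T_1$ be the kernel of $\mathbf T[[z]]\to\mathbf T$. For any system of positive roots of $G$ there is the Iwahori factorization
\[\I^+=\mathbf N_+\mathbf T_1\mathbf N_-,\]
where $\mathbf N_\pm$ is the product of the root subgroups of $\I^+$ for the roots of that sign. For a root $\eta$ of $G$ we also have the $SL_2$ identity
\begin{equation}\label{sl2}
x_{-\eta}(a)\,x_\eta(b)=x_\eta(b/u)\,\eta^\vee(u)^{-1}\,x_{-\eta}(a/u),\qquad u=1+ab .
\end{equation}

We recall why $U_\Z$ is the graded dual $\mathcal D$ of $\Z[\I^+]$. The scheme $\I^+$ is an affine space with homogeneous coordinates. So $\mathcal D$ is a $\Z$-form of $U(\n)$, and it contains $U_\Z$. The ring $U_\Z$ contains the divided powers of the Chevalley vectors of all positive real roots \cite{G}.

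Suppose $U_\Z\ne\mathcal D$. Then for some prime $p$ there is a nonzero homogeneous function on $\I^+$ over $\bar{\mathbb F}_p$ that pairs to zero with $U_\Z$. It vanishes on the subgroup generated by the real root subgroups. Modulo any power of $z$, this subgroup is all of $\I^+(\bar{\mathbb F}_p)$. This follows from the factorization and \eqref{sl2}, since $G$ is simply connected. We have a contradiction.

So $S$ is the graded dual of the coalgebra $\Bbbk[\I]=\Bbbk[\I^+]\otimes\Bbbk[\mathbf T]$. The annihilators of the ideals $J_{\succ\la}$ form an exhaustive filtration by $\I\times\I$-submodules. By Theorem \ref{A}, its subquotients are the graded duals of $\Delta_\la\otimes_{A_\la}\Delta^o_\la$.

\subsection{Characters}
By Theorem \ref{A}(1), we may compute characters over $\C$. We use the following from \cite[Theorems B, C]{FKMO} and \cite[\S4]{FMO}. There are a graded left module $\mathbb D_\la$ and a graded right module $U_\la^o$, each generated by a vector of weight $\la$, with
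\[\ch\mathbb D_\la=a_\la(q)E_\la(x;q,0),\qquad\ch U^o_\la=E_\la(y;q^{-1},\infty),\qquad\ch S=\sum_\la\ch\mathbb D_\la\,\ch U^o_\la .\]
All their weights are $\trianglelefteq\la$, and the weight $\la$ occurs once in $U_\la^o$. So they are quotients of $\Delta_\la$ and of $\C\otimes_{A_\la}\Delta^o_\la$, respectively. Theorem \ref{A} gives
\[\ch S=\sum_\la\ch\Delta_\la\,\ch(\C\otimes_{A_\la}\Delta^o_\la).\]
Hence both quotient maps are isomorphisms. This gives the characters in (1). In particular $A_\la=1_\la\Delta_\la$ has Hilbert series $a_\la(q)$.

\subsection{The ring $A_\la$}
It suffices to treat $\Bbbk=\Z$. Use the factorization for the positive system with simple roots $\eta_j=\sigma\al_j$. If $\eta$ is a nonzero sum of negative roots of this system, then $(\la,\eta)\ge0$, so $\la+\eta\succ\la$. Hence $\mathbf N_-$ fixes the generator $1_\la\in\Delta_\la$. Taking the part of weight $\la$, we see that $A_\la$ is a quotient of the graded dual of $\Z[\mathbf T_1]$.

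The coroots $\eta_j^\vee$ form a basis of the cocharacter lattice. So this dual is a tensor product, over $j$, of copies of the self-dual Hopf algebra of symmetric functions. It is generated by the complete symmetric functions $c_{j,k}$, $k\ge1$, defined by
\[\eta_j^\vee(1+tz)^{-1}=\sum_{k\ge0}c_{j,k}t^k .\]
Here a point of $\I^+(\Z[t])$ is viewed as an element of $\prod_\be U_\be[t]$. The element $c_{j,k}$ has $z$-degree $k$.

Apply \eqref{sl2} to $1_\la$ with $\eta=\eta_j$. Take $(a,b)=(z,t)$ if $\eta_j>0$, and $(a,b)=(1,tz)$ if $\eta_j<0$. The component of weight $\la$ on the right is $\sum_kc_{j,k}1_\la t^k$. By the definition of the order, $\la+k\eta_j\succ\la$ for $k>m_j$. So the left side has degree at most $m_j$ in $t$.

Therefore $A_\la$ is a quotient of $\Z[c_{j,k}:1\le k\le m_j]$. Both rings are $\Z$-free with Hilbert series $a_\la(q)$, so they coincide. This completes the proof of (1).

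\subsection{The matrix space}
The algebra $\Gamma$ has a complete set of orthogonal idempotents $1_\la$, indexed by the compositions of $d$. Namely, $1_\la$ is the coefficient of $t^\la$ in $\operatorname{diag}(t_1,\dots,t_n)^{\otimes d}$. We regard these compositions as a subset of the weight lattice of $G=SL_n$. Define $\gr_\la\Gamma$, $\tilde\Delta_\la$, $\tilde\Delta^o_\la$ and $\tilde A_\la$ as for $S$. The map $g\mapsto g^{\otimes d}$ on $\I$ gives a homomorphism $S\to\Gamma$. It sends $1_\la$ to $1_\la$ when $\la$ is a composition of $d$, and it kills the other idempotents.

Fix $\la$ and an index $r$ for which $m=\la_r$ is minimal. The diagonal matrices give a commutative subalgebra
\[\bigotimes_i\bigl(\Bbbk[z]^{\otimes\la_i}\bigr)^{\mathfrak S_{\la_i}}\subset1_\la\Gamma1_\la .\]
Let $\mathcal E$ be its $r$-th factor. This is the ring of symmetric polynomials in $m$ variables, a polynomial ring with Hilbert series $(q;q)_m^{-1}$.

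The Iwahori group of $GL_n$ is the product, in either order, of $\I$ and the copy of $\mathbb G_m[[z]]$ in the $r$-th diagonal entry. Over every field it is dense in the $z$-adic completion of $M$, so polynomial functions restrict to it injectively. Dualizing in each $z$-degree, we get over $\Z$, and hence over $\Bbbk$,
\[\Gamma1_\la=S1_\la\cdot\mathcal E,\qquad1_\la\Gamma=\mathcal E\cdot1_\la S .\]
Thus $\tilde A_\la$ is a quotient of the algebra $A_\la\otimes\mathcal E$; the two factors commute because both come from diagonal matrices. Moreover $\bar\cL_\la$ and $\bar\cR_\la$ index generators of $\tilde\Delta_\la$ and $\tilde\Delta^o_\la$ over $\tilde A_\la$. So we have surjections
\[\Bbbk\bar\cL_\la\otimes(A_\la\otimes\mathcal E)\otimes\Bbbk\bar\cR_\la\longrightarrow\tilde\Delta_\la\otimes_{\tilde A_\la}\tilde\Delta^o_\la\longrightarrow\gr_\la\Gamma .\]

By part (1), the first module is $\Bbbk$-free with character $\tilde a_\la(q)E_\la(x;q,0)E_\la(y;q^{-1},\infty)$. By \eqref{MN}, these characters add up to $\ch\Gamma$. Lifting homogeneous bases therefore gives, in each degree, a spanning set of the free module $\Gamma$ whose size equals the rank. Such a set is a basis. So both surjections are isomorphisms. Multiplying by $1_\la$ on one or both sides shows that $\tilde A_\la=A_\la\otimes\mathcal E$, and that $\tilde\Delta_\la$ and $\tilde\Delta_\la^o$ are free on the stated generators. \qed

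\begin{rem}\label{partial}
The filtrations in \cite{FMO} are indexed by the partial order $\trianglelefteq$, and that form of the result follows too. The products \eqref{basis}, taken for all $\la$, form a basis of $S$. By the character formulas, all weights of $\Delta_\kappa$ and $\Delta^o_\kappa$ are $\trianglelefteq\kappa$. Hence $J_{\succ\la}1_\la$ and $1_\la J_{\succ\la}$ lie in the ideal generated by the $1_\kappa$ with $\kappa\vartriangleright\la$. Modulo that ideal, $S1_\la S$ is therefore spanned by the products belonging to $\la$.

Let $\Psi$ be an upper set for $\trianglelefteq$. By descending induction in each $U_\be1_\mu$, the products belonging to the $\la\in\Psi$ form a basis of $\sum_{\la\in\Psi}S1_\la S$. So removing a minimal element $\la$ from $\Psi$ gives the subquotient $\Delta_\la\otimes_{A_\la}\Delta^o_\la$. The same argument applies to $\Gamma$.
\end{rem}

\section{Proof of Theorem \ref{C}}

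Since $\ell(\delta)>0$, the set $B_\ell\cap Q_+$ is finite. So by Lemma \ref{convex}, $D[\ell]$ is $\Bbbk$-free of finite rank. We use induction on this rank, for all pairs $(\ell,\ell')$ at once.

Put $\phi=\ell'-\ell$ and $N^t=N_{\ell+t\phi}$ for $0\le t\le1$. Let $\Phi$ be the set of degrees in which $D[\ell]$ is nonzero. Since $\phi\ge0$ on $Q_+$, the module $D[\ell+t\phi]$ is the quotient of $D[\ell]$ by the submodule generated by the degrees $\ga\in\Phi$ with $N^t(\ga)>0$. Let $s$ be the largest $t\in[0,1]$ such that $N^t\le0$ on $\Phi$. Then $D[\ell]=D[\ell+s\phi]$. If $s=1$ we are done. So assume $s<1$. Then $D[\ell+t\phi]$ has smaller rank than $D[\ell]$ for every $t>s$.

Take $X=Q$, ordered lexicographically by $(N^s,\phi,-\hgt,\theta)$ with $\theta$ generic. The module $D[\ell+s\phi]$ is $(S/J)1_0$, where $J$ is generated by the idempotents of the upper set $\{N^s>0\}$. By Theorem \ref{A}, it has a finite filtration whose subquotients are copies of modules $\Delta_\ga$ with $\ga\in Q_+$.

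For $0\ne\eta\in Q_+$, the relation $\ga+\eta\succ\ga$ holds exactly when either $N^s(\ga+\eta)>N^s(\ga)$, or these two numbers are equal and $\phi(\eta)>0$. Only finitely many $\ga$ occur. For each of them, only finitely many $\eta\in Q_+$ have $N^s(\ga+\eta)\le N^s(\ga)$. So we can fix $t\in(s,1]$ close enough to $s$ that, for all these $\ga$ and all $\eta\in Q_+$,
\[\ga+\eta\succ\ga\iff N^t(\ga+\eta)-N^t(\ga)>0\iff N_{\ell+t\phi+\ell_\ga}(\eta)>0 .\]
This says that $\Delta_\ga$ is $D[\ell+t\phi+\ell_\ga]$, generated in degree $\ga$.

The module $\Delta_0=D[\ell+t\phi]$ occurs in the filtration. It is nonzero and has smaller rank than $D[\ell]$. Hence every subquotient has smaller rank than $D[\ell]$. Apply the induction hypothesis to the pairs $(\ell+t\phi+\ell_\ga,\ \ell'+\ell_\ga)$. Since $\ell_\ga+\ell_\eta=\ell_{\ga+\eta}$, this gives the required filtration.

For the last assertion take $\Bbbk=\C$, $\ell=\ell_\la$ and $\ell'=\ell_{\la+\Lambda}$. By Proposition \ref{pres}, the subquotients of $D(\la)\otimes\C_\Lambda$ are the Demazure modules $D(\la+\Lambda+\ga)$. \qed

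\end{document}
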